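\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Unconditional series expansions of Gaussian measures\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every centered Gaussian measure on a Banach space is the law of a series $\sum_k g_kx_k$ with independent standard normal coefficients. This article determines the spaces in which the series can always be chosen to converge unconditionally almost surely. Such a choice was known to be possible in spaces of cotype $2$, and to be impossible for some measures on $c_0$ and on $\ell^p$, $p>2$. The characterization is an inequality between the $\gamma$-radonifying norm of a finite rank operator and a chaining functional in which subspaces replace nets. It follows from a two-sided estimate that holds for each individual operator. The resulting class of spaces lies strictly between the spaces of cotype $2$ and those of weak cotype $2$; in particular, cotype $2$ is not necessary. As applications, a question of Haak and Haase and two conjectures of Heil and Yu on $\ell^1$-bounded sets are settled, and $d/2$ is identified as the critical H\"older exponent for absolutely convergent expansions of Gaussian fields on $[0,1]^d$.
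\end{abstract}

\section{Introduction}

This article concerns the representation of a centered Gaussian measure on a Banach space $X$ as the law of an almost surely convergent series
\begin{equation}\label{eq:series}
\sum_k g_kx_k,
\end{equation}
where $x_k\in X$ and the $g_k$ are independent standard normal variables. A representation always exists \cite{JK70,Kue71}, and it is far from unique: every Parseval frame of the Cameron--Martin space provides one \cite{LP09}. Its quality depends on the frame. For the Wiener measure on $C[0,1]$, the L\'evy--Ciesielski series converges unconditionally almost surely, whereas the Karhunen--Lo\`eve series does not. Let us say that $X$ has \emph{property} (U) if every centered Gaussian measure on $X$ has a representation \eqref{eq:series} that converges unconditionally almost surely.

Unconditional convergence of Gaussian series has been studied since the 1970s; see \cite{Kva80,KwT03,VK06} and the survey \cite{Kva14}. In a space of cotype $2$, every Gaussian measure is carried by a continuously embedded Hilbert space \cite{CT77}, and (U) follows. The first spaces found to fail (U) had no unconditional basis. Later, Kvaratskhelia and Tarieladze \cite{KT13} showed that it also fails in $c_0$ and in $\ell^p$ for $2<p<\infty$. These results leave the problem of describing the spaces with property (U). As far as we know, it was not even known whether they must have cotype $2$. Both questions are answered here.

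The first main result, Theorem \ref{thm:twosided}, is finite-dimensional. For an operator $u$ from a Euclidean space into $X$, let $\omega(u)$ be the least weak $\ell^1$-norm of the coefficients in an expansion of the associated Gaussian vector. We show that the supremum of $\omega(u|_E)$ over all subspaces $E$ is equivalent, up to absolute constants, to a geometric quantity $\varphi(u)$. This quantity is modelled on Talagrand's functional $\gamma_2$ \cite{Tal14}, with subspaces of dimension less than $2^j$ in place of nets. At a single scale, the obstruction to a good expansion is the existence of large Euclidean subspaces of $L^1$ \cite{Kas77,MS86}. A minimax argument and a selection of regular scales allow us to add up the obstructions from all scales.

The second main result, Theorem \ref{thm:char}, states that $X$ has (U) if and only if $\varphi$ is dominated by the $\gamma$-radonifying norm. In particular, (U) implies weak cotype $2$ in the sense of Milman and Pisier \cite{MP86}, which contains the counterexamples in $c_0$ and $\ell^p$ as special cases.

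The third main result is that neither of the implications
\[
\text{cotype }2\ \Longrightarrow\ \text{(U)}\ \Longrightarrow\ \text{weak cotype }2
\]
can be reversed, even for spaces with an unconditional basis; see Proposition \ref{prop:weak} and Theorem \ref{thm:example}. Both examples use $\ell^q$-sums whose exponents approach $2$ very rapidly, a device that goes back to Johnson \cite{Joh80}. In the second example the sums are iterated, in the spirit of Tsirelson's space (see \cite{Pis89}). Each iteration increases the failure of cotype $2$ by a fixed factor but leaves the constant in (U) almost unchanged.

Two applications close the article. Haak and Haase \cite{HH13} introduced $\ell^1$-bounded subsets of a Hilbert space and asked whether the class is closed under finite unions; Heil and Yu \cite{HY23} conjectured that it is not. Proposition \ref{prop:union} confirms this and decides two further conjectures from \cite{HY23}. The second application concerns Gaussian fields $\sum_kg_k\psi_k$ on a cube. Approximation results for elliptic equations with lognormal coefficients require $\sum_k|\psi_k|$ to be bounded, and such expansions are constructed for Mat\'ern fields in \cite{BCM18}. Proposition \ref{prop:holder} shows how much H\"older regularity is needed to guarantee them without further structure.

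\emph{Organization of the article.} Section \ref{sec:prelim} introduces $\omega$ and $\varphi$. They are compared in Section \ref{sec:finite}, and property (U) is characterized in Section \ref{sec:char}. The two examples are constructed in Section \ref{sec:cotype}, and Section \ref{sec:appl} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\eqsim B$ if also $B\lesssim A$. Banach spaces are real unless stated otherwise, and Gaussian measures are centered and Radon. A Euclidean space is a finite-dimensional Hilbert space. Its norm is $|\cdot|$, the orthogonal projection onto a subspace $E$ is $P_E$, and $G_E$ is a standard Gaussian vector in $E$.
\end{notation}

\subsection{Operators on Euclidean spaces}

For a Euclidean space $H$ and a linear map $u:H\to X$, set
\[
T_u:=\{u^*x^*:\|x^*\|\le1\},\qquad \ell(u):=(\E\|uG_H\|^2)^{1/2},\qquad a_k(u):=\inf_{\operatorname{codim}F<k}\|u|_F\|.
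\]
Thus $\ell(u)$ is the $\gamma$-radonifying norm. We have $\|u\|\le\ell(u)$ and $\ell(u|_E)\le\ell(u)$. The space $X$ has \emph{weak cotype} $2$ if $\sup_k\sqrt k\,a_k(u)\le C\ell(u)$ for some $C$ and all such $u$; see \cite{MP86,Pis89}.

A \emph{Parseval frame} of $H$ is a finite or infinite sequence $(f_k)$ with $\sum_k\ip{h}{f_k}^2=|h|^2$ for all $h\in H$. It satisfies $|f_k|\le1$, and $\sum_k|P_Ff_k|^2=\dim F$ for every subspace $F$.

\begin{definition}
For $u:H\to X$, let
\[
\omega(u):=\inf_{(f_k)}\ \sup_{t\in T_u}\sum_k|\ip{t}{f_k}|,\qquad
\varphi(u):=\inf_{(V_j)}\ \sup_{t\in T_u}\sum_{j\ge0}2^{j/2}\dist(t,V_j).
\]
The first infimum runs over Parseval frames of $H$, and the second over sequences of subspaces $V_j\subseteq H$ with $\dim V_j<2^j$.
\end{definition}

Clearly $\|u\|\le\omega(u)$. For an orthonormal basis $(e_k)$, the supremum in the definition of $\omega(u)$ equals the maximum of $\|uz\|$ over the \emph{sign vectors} $z=\sum_k\pm e_k$. Since $T_{u|_E}=P_ET_u$, we have $\varphi(u|_E)\le\varphi(u)$. Since $\|u|_{V^\perp}\|=\sup_{t\in T_u}\dist(t,V)$, we also have
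\begin{equation}\label{eq:ak}
\sqrt k\,a_k(u)\le\sqrt2\,\varphi(u),\qquad k\ge1.
\end{equation}

\subsection{Gaussian series}

A sequence $(x_k)$ is an \emph{expansion} of a Gaussian measure if \eqref{eq:series} converges almost surely and has this measure as its law. If $\xi$ is a random vector with this law, then
\begin{equation}\label{eq:cov}
\sum_k\ip{x_k}{x^*}^2=\E\ip{\xi}{x^*}^2,\qquad x^*\in X^*.
\end{equation}
Every Gaussian measure has an expansion, and the series then converges in $L^2(\Omega;X)$ as well \cite{Bog98}. As in \cite{Kva14}, almost sure unconditional convergence means that, outside a single null set, all rearrangements converge.

\begin{lemma}\label{lem:frame}
Let $\xi$ be a Gaussian vector in a closed subspace $Z\subseteq X$, and let $(x_k)$ be an expansion of its law. Let $\pi:Z\to X$ be a bounded operator such that $\pi\xi$ has the law of $uG_H$. Then
\[
\omega(u)\le\|\pi\|\sup_{\|x^*\|\le1}\sum_k|\ip{x_k}{x^*}|.
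\]
\end{lemma}

\begin{proof}
Restricting $u$ to $(\ker u)^\perp$ changes neither $\omega(u)$ nor the law of $uG_H$, so let $u$ be injective. By \eqref{eq:cov} and the Hahn--Banach theorem, $x_k\in Z$ and $\sum_k\ip{\pi x_k}{x^*}^2=|u^*x^*|^2$. Hence $\pi x_k=uf_k$ with $f_k\in H$. As $u^*$ is onto, $(f_k)$ is a Parseval frame. Finally, $\ip{u^*x^*}{f_k}=\ip{x_k}{x^*\circ\pi}$, and $x^*\circ\pi$ extends to $X$ with the same norm.
\end{proof}

Two classical facts will be used; see \cite{MS86,Pis89}. The first is Gaussian concentration: a $b$-Lipschitz function of $G_H$ exceeds its mean by $r$ with probability at most $e^{-r^2/(2b^2)}$. The second is Milman's form of Dvoretzky's theorem.

\begin{proposition}\label{prop:DM}
There is $c_1\in(0,1)$ with the following property. Let $\nu$ be a seminorm on a Euclidean space $U$ with $\nu\le b|\cdot|$ and $m:=\E\nu(G_U)>0$. For every integer $k\le c_1(m/b)^2$, there is a $k$-dimensional subspace on which $\nu(f)\ge m|f|/(2\sqrt{\dim U})$.
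\end{proposition}

\section{Expansions of finite-dimensional Gaussian vectors}\label{sec:finite}

An operator $u:H\to X$ on a Euclidean space is fixed throughout this section.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
There is an orthonormal basis $(e_k)$ of $H$ such that
\[
\sup_{t\in T_u}\sum_k|\ip{t}{e_k}|+\E\sup_{t\in T_u}\sum_k|g_k|\,|\ip{t}{e_k}|\lesssim\varphi(u).
\]
\end{proposition}

\begin{proof}
Take $(V_j)$ that attains $\varphi(u)$ up to a factor $2$, with $V_j=H$ for large $j$. Let $H_j$ be the orthogonal complement of $V_0+\dots+V_j$ in $V_0+\dots+V_{j+1}$. Then $H=\bigoplus_{j\ge0}H_j$, $\dim H_j<2^{j+1}$, and $|P_{H_j}t|\le\dist(t,V_j)$. Choose $(e_k)$ adapted to this decomposition. For $h=\sum_kh_ke_k$ and $t\in T_u$,
\[
\sum_k|h_k|\,|\ip{t}{e_k}|\le\sum_j|P_{H_j}h|\,|P_{H_j}t|\le2\varphi(u)\sup_j2^{-j/2}|P_{H_j}h|.
\]
For $h_k\equiv1$, the last supremum is at most $\sqrt2$. For $h=G_H$, each $|P_{H_j}h|$ has mean at most $2^{(j+1)/2}$ and variance at most $1$. The supremum therefore has mean at most $\sqrt2+\sum_j2^{-j/2}$.
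\end{proof}

\subsection{The lower bound}

For a probability measure $\mu$ on $T_u$ and $j\ge0$, put
\[
\rho_j:=\min_{\dim V\le2^{j-1}}\int\dist(t,V)\dd\mu(t),\qquad r_j:=2^{j/2}\rho_j,\qquad \lambda_j:=2^{-j/2}\rho_j.
\]
The sequence $(\rho_j)$ is non-increasing and eventually zero. Call $j$ \emph{regular} if $r_j>0$ and $r_i\le2^{|i-j|/4}r_j$ for all $i\ge0$.

\begin{lemma}\label{lem:minimax}
There is a probability measure $\mu$ on $T_u$ such that $\varphi(u)\lesssim\sum_{j\ \mathrm{regular}}r_j$.
\end{lemma}

\begin{proof}
Fix $J$ with $2^J\ge\dim H$. Consider the compact convex set of tuples $(A_j)_{j\le J}$ of symmetric operators with $0\le A_j\le I$ and $\tr A_j\le2^{j-1}$. The eigenvectors of $A_j$ with eigenvalue above $1/2$ span a subspace $V_j$ with $\dim V_j<2^j$, and $\dist(t,V_j)\le2|t-A_jt|$. With $V_j=H$ for $j>J$, this gives
\[
\varphi(u)\le2\min_{(A_j)}\max_\mu\sum_{j\le J}2^{j/2}\int|t-A_jt|\dd\mu(t).
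\]
The expression is continuous, convex in $(A_j)$ and affine in $\mu$. By the minimax theorem \cite{Sio58}, the minimum and the maximum can be interchanged. Projections of rank at most $2^{j-1}$ are admissible choices of $A_j$, so $\varphi(u)\le2\sum_jr_j$ for some $\mu$.

If $r_i>0$, choose $j$ that maximizes $2^{-|i-j|/4}r_j$. Then $r_i\le2^{-|i-j|/4}r_j$, and $j$ is regular by the triangle inequality. Summation over $i$ completes the proof.
\end{proof}

Fix this measure and define the seminorm $N(f):=\int|\ip{t}{f}|\dd\mu(t)$ on $H$.

\begin{lemma}\label{lem:scale}
There are absolute constants $L_0$ and $c>0$ with the following property. Let $j\ge L_0$ be regular, and let $Y\subseteq H$ be a subspace with $\dim Y\le2^{j-L_0}$. Then there is a subspace $F\perp Y$ with $c2^j\le\dim F\le2^j$ such that
\[
N(f)\le9\lambda_j|f|\quad\text{and}\quad N(f+y)\ge\lambda_j|f|/70\qquad\text{for all }f\in F,\ y\in Y.
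\]
\end{lemma}

\begin{proof}
Write $n=2^j$, $\rho=\rho_j$ and $\lambda=\rho/\sqrt n$, and let $L_0\ge2$. Regularity gives $\rho_{j+4}\le\rho/2$ and $\rho_{j-2}\le3\rho$. Let $V$ and $V'$ be subspaces at which $\rho_{j+4}$ and $\rho_{j-2}$ are attained, so that $\dim V\le8n$ and $\dim V'\le n/8$.

\emph{Step 1.} Let $Q=I-P_{V'}$ and $\Sigma=\int_{Qt\ne0}|Qt|^{-1}Qt\otimes Qt\dd\mu(t)$. Then $\tr\Sigma\le3\rho$. By the Cauchy--Schwarz inequality, $N(f)^2\le3\rho\ip{\Sigma f}{f}$ for $f\perp V'$. The eigenvectors of $\Sigma$ with eigenvalue above $24\rho/n$ span a subspace $V''$ of dimension at most $n/8$. Hence
\[
N\le9\lambda|\cdot|\quad\text{on}\quad U:=V\cap(V'+V''+Y)^\perp.
\]
The orthogonal complement $Z$ of $U$ in $V$ has dimension at most $n/2$, and $\dist(t,Z)\le\dist(t,V)+|P_Ut|$. Integration yields $\int|P_Ut|\dd\mu\ge\rho-\rho/2$. Therefore
\[
M:=\E N(G_U)=\sqrt{2/\pi}\int|P_Ut|\dd\mu\ge\rho/3.
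\]

\emph{Step 2.} Let $\nu(f):=\inf_{y\in Y}N(f+y)$. For fixed $y$, symmetry and convexity give $\E N(G_U+y)\ge M$. By concentration, each of the events $\{N(G_U+y)\le M/2\}$ and $\{N(G_U)>2M\}$ has probability at most $e^{-c_0n}$, where $c_0>0$ is absolute.

The set $\{y\in Y:N(y)\le4M\}$ has an $M/8$-net for $N$ with at most $65^{\dim Y}$ points. If $N(G_U)\le2M$ and $N(y)>4M$, then $N(G_U+y)\ge2M$. Consequently, $\nu(G_U)\ge3M/8$ with probability at least $1-(65^{\dim Y}+1)e^{-c_0n}$. This is at least $2/3$ when $L_0$ is large, and then $\E\nu(G_U)\ge M/4\ge\rho/12$.

\emph{Step 3.} Apply Proposition \ref{prop:DM} to $\nu$ on $U$, with $b=9\lambda$ and $k=\lfloor c_1n/108^2\rfloor$. For large $L_0$ we have $k\ge cn$. On the resulting subspace $F$, we have $\nu(f)\ge\rho|f|/(24\sqrt{8n})\ge\lambda|f|/70$.
\end{proof}

The first main result can now be proved.

\begin{theorem}\label{thm:twosided}
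For every Euclidean space $H$, every Banach space $X$, and every $u:H\to X$,
\[
\sup_{E\subseteq H}\omega(u|_E)\eqsim\varphi(u),
\]
where the supremum runs over all subspaces of $H$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:upper} gives $\omega(u|_E)\lesssim\varphi(u|_E)\le\varphi(u)$. For the converse, fix an integer $L>L_0$ with $630\sum_{d\ge L}2^{-d/4}\le1/2$.

\emph{Step 1.} For $j<L$ we have $r_j\le2^{L/2}\|u\|\lesssim\omega(u)$. Split the regular indices $j\ge L$ into residue classes modulo $L$. By Lemma \ref{lem:minimax}, one class $\mathcal J$ satisfies
\begin{equation}\label{eq:J}
\varphi(u)\lesssim\omega(u)+\sum_{j\in\mathcal J}r_j.
\end{equation}
All indices $i,j$ below belong to $\mathcal J$. Construct subspaces $F_j$ in increasing order of $j$ by applying Lemma \ref{lem:scale} with $Y=\bigoplus_{i<j}F_i$. This is allowed because $\dim Y\le2^{j-L+1}$. Put $E=\bigoplus_jF_j$.

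\emph{Step 2.} We claim that
\begin{equation}\label{eq:cert}
\sum_j\lambda_j|P_{F_j}f|^2\lesssim N(f),\qquad f\in E,\ |f|\le1.
\end{equation}
Lemma \ref{lem:scale} and the triangle inequality give
\[
\lambda_j|P_{F_j}f|\le70N(f)+630\sum_{i>j}\lambda_i|P_{F_i}f|.
\]
Let $s_j=\lambda_j^{1/2}|P_{F_j}f|$. Since $s_j\le\lambda_j^{1/2}$ and $\lambda_i\le2^{-(i-j)/2}\lambda_j$ for $i>j$, it follows that
\[
s_j\le70\min\{N(f)\lambda_j^{-1/2},\lambda_j^{1/2}\}+630\sum_{i>j}2^{-(i-j)/4}s_i.
\]
By the choice of $L$, the last term has $\ell^2$-norm at most $\|s\|_2/2$. Consecutive values of $\lambda_j$ differ by a factor of at least $2$, so $\sum_j\min\{N(f)^2/\lambda_j,\lambda_j\}\le4N(f)$. Thus $\|s\|_2^2\le4\cdot140^2N(f)$, which is \eqref{eq:cert}.

\emph{Step 3.} For any Parseval frame $(f_k)$ of $E$, inequality \eqref{eq:cert} yields
\[
\sup_{t\in T_u}\sum_k|\ip{t}{f_k}|\ge\sum_kN(f_k)\gtrsim\sum_j\lambda_j\dim F_j\gtrsim\sum_jr_j.
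\]
Together with \eqref{eq:J}, this shows that $\varphi(u)\lesssim\omega(u)+\omega(u|_E)$.
\end{proof}

\section{Characterization of property (U)}\label{sec:char}

\begin{theorem}\label{thm:char}
For a Banach space $X$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $X$ has property {\rm(U)}.
\item[(ii)] Every Gaussian measure on $X$ has an expansion with $\sum_k|\ip{x_k}{x^*}|<\infty$ for all $x^*\in X^*$.
\item[(iii)] There is $C$ such that $\omega(u)\le C\ell(u)$ for every operator $u$ from a Euclidean space into $X$.
\item[(iv)] There is $C$ such that $\varphi(u)\le C\ell(u)$ for every such $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $\sum_k|g_k|\,|\ip{x_k}{x^*}|$ is finite almost surely, then $\sum_k|\ip{x_k}{x^*}|<\infty$ by the three series theorem.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails. Then it fails in every closed subspace $X_0$ of finite codimension $d$. Indeed, let $H_0=u^{-1}(X_0)$. Joining a frame of $H_0$ with an orthonormal basis of $H_0^\perp$ gives $\omega(u)\le\omega(u|_{H_0})+\sqrt d\,\ell(u)$.

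We use Mazur's construction to choose operators $u_m:H_m\to X$ with $\ell(u_m)\le2^{-m}$ and $\omega(u_m)\ge m$. After $u_m$ has been chosen, take finitely many functionals of norm one that norm $u_1(H_1)+\dots+u_m(H_m)$ up to a factor $2$. All later operators are required to take values in their common kernel. Let $Z$ be the closed span of all the ranges. The coordinate projections $\pi_m:Z\to u_m(H_m)$ are then well defined and have norm at most $4$.

Let $\xi=\sum_mu_mG_{H_m}$ with independent summands, and let $(x_k)$ be an expansion of its law as in (ii). By the closed graph theorem, $K:=\sup_{\|x^*\|\le1}\sum_k|\ip{x_k}{x^*}|$ is finite. Lemma \ref{lem:frame} gives $m\le\omega(u_m)\le4K$ for every $m$, a contradiction.

(iii)$\Rightarrow$(iv). This follows from Theorem \ref{thm:twosided} and $\ell(u|_E)\le\ell(u)$.

(iv)$\Rightarrow$(i). Take any expansion of the given measure. Since the series converges in $L^2(\Omega;X)$, it can be split into consecutive finite blocks $I_m$ whose associated operators $u_m:\R^{I_m}\to X$ satisfy $\sum_m\ell(u_m)<\infty$. Let $(e_k)_{k\in I_m}$ be the basis that Proposition \ref{prop:upper} provides for $u_m$, and set $x_k=u_me_k$. This change does not affect the law of any block sum. By (iv),
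\[
\E\sum_m\ \sup_{\|x^*\|\le1}\sum_{k\in I_m}|g_k|\,|\ip{x_k}{x^*}|<\infty.
\]
Hence, almost surely, $\sup_{\|x^*\|\le1}\sum_{k\ge n}|\ip{g_kx_k}{x^*}|\to0$ as $n\to\infty$. This is unconditional convergence.
\end{proof}

\begin{remark}
For the expansion just constructed, Proposition \ref{prop:upper} shows that $\sum_kx_k$ also converges unconditionally. Thus (U) is equivalent to the existence, for every Gaussian measure, of an expansion with unconditionally summable coefficients.
\end{remark}

\begin{corollary}\label{cor:between}
Cotype $2$ implies {\rm(U)}, and {\rm(U)} implies weak cotype $2$.
\end{corollary}

\begin{proof}
The second claim follows from (iv) and \eqref{eq:ak}. The first is known, and we recall the argument. In a space of cotype $2$, the $2$-summing norm satisfies $\pi_2(u)\le C\ell(u)$. Pietsch's theorem gives $A\ge0$ with $\|uf\|^2\le\ip{Af}{f}$ and $\tr A\le\pi_2(u)^2$; see \cite{DJT95}. An eigenbasis of $A$ shows that $\omega(u)\le\pi_2(u)$.
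\end{proof}

\section{Comparison with cotype}\label{sec:cotype}

\subsection{Weak cotype 2 is not sufficient}

\begin{proposition}\label{prop:weak}
There is a Banach space with a $1$-unconditional basis that has weak cotype $2$ and fails {\rm(U)}.
\end{proposition}

\begin{proof}
Choose $q_l\in(2,4]$ and then $n_l=2^{j_l+1}$, successively for $l=1,2,\dots$, with $(j_l)$ strictly increasing. Writing $\theta_l=1/2-1/q_l$, $D_0=0$ and $D_l=n_1+\dots+n_l$, we require that
\[
(2D_{l-1})^{\theta_l}\le2,\qquad n_l^{\theta_l}\ge2^l.
\]
Let $X$ consist of the sequences $x=(x_l)$, $x_l\in\R^{n_l}$, for which $\|x\|:=|x|+\sum_l\|x_l\|_{q_l}$ is finite. Here $|x|^2=\sum_l|x_l|^2$.

\emph{Step 1: $X$ has weak cotype $2$.} Let $u:H\to X$ and $k\ge1$ satisfy $a_k(u)>0$. Choose $l$ with $D_{l-1}\le k/2<D_l$, and let $r=\lceil k/2\rceil$. The first $l-1$ components of $u$ vanish on a subspace of codimension at most $k/2$. In this subspace we can successively choose orthonormal vectors $e_1,\dots,e_r$ such that $y_i:=ue_i$ satisfies $\|y_i\|\ge a_k(u)$. Moreover, $\|y_i\|\le2|y_i|+\sum_{m>l}\|y_{i,m}\|_{q_m}$.

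For $m>l$ we have $r^{\theta_m}\le2$. The inequalities of H\"older and Jensen therefore give
\[
\Big(\sum_i\|y_{i,m}\|_{q_m}^2\Big)^{1/2}\le2\Big\|\Big(\sum_iy_{i,m}^2\Big)^{1/2}\Big\|_{q_m}\lesssim\E\Big\|\sum_ig_iy_{i,m}\Big\|_{q_m}.
\]
Also $\sum_i|y_i|^2\le\ell(u)^2$. By Minkowski's inequality, $\sqrt r\,a_k(u)\le(\sum_i\|y_i\|^2)^{1/2}\lesssim\ell(u)$.

\emph{Step 2: $X$ fails {\rm(U)}.} Let $u:\bigoplus_{l\le L}\R^{n_l}\to X$ multiply the $l$-th block by $n_l^{-1/2}$. Then $\ell(u)\le\sqrt L+2\sum_ln_l^{-\theta_l}\le\sqrt L+2$.

Let $(V_j)$ be admissible in the definition of $\varphi$. The projection of $V_{j_l}$ to the $l$-th block has dimension less than $n_l/2$. Some coordinate vector of that block is therefore at distance at least $2^{-1/2}$ from this projection. The sum $x^*$ of the corresponding coordinate functionals, $l\le L$, has norm at most one. It satisfies $2^{j_l/2}\dist(u^*x^*,V_{j_l})\ge1/2$ for every $l\le L$. Thus $\varphi(u)\ge L/2$, and condition (iv) of Theorem \ref{thm:char} fails.
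\end{proof}

\subsection{Cotype 2 is not necessary}

In this subsection, squares, maxima and positive parts of vectors are taken coordinatewise. A \emph{weighted space} is a space $X=\R^I$, with $I$ finite, whose norm is given by
\[
\|x\|^2=\max_{w\in W}\ip{w}{x^2}
\]
for a compact set $W\subset[0,\infty)^I$. For $u:H\to X$, let $S(u):=\E(uG_H)^2\in\R^I$ and $\sigma(u):=\max_{w\in W}\ip{w}{S(u)}$. Then $\sigma(u)\le\ell(u)^2$. Note that $\ip{w}{S(u)}$ is the trace of the quadratic form $f\mapsto\ip{w}{(uf)^2}$, and that $S$ is additive over orthogonal decompositions of $H$.

\begin{definition}
A weighted space $X$, or its set $W$, is \emph{$\varepsilon$-directed} if for all $w,w'\in W$ there is $w''\in W$ with $w\vee w'\le(1+\varepsilon)w''$.

The space $X$ is \emph{$\kappa$-balanced} if, for every $u:H\to X$ and every non-negative quadratic form $B$ on $H$, there is an orthonormal basis of $H$ all of whose sign vectors $z$ satisfy
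\[
\|uz\|^2+B(z)\le\kappa\,(2\sigma(u)+\tr B).
\]
\end{definition}

The real line is $0$-directed, and diagonalization shows that it is $1$-balanced. Suppose that $W$ is $\varepsilon$-directed, that $s\ge0$, and that $\bar w$ maximizes $\ip{w}{s}$ over $W$. Then
\begin{equation}\label{eq:directed}
\ip{(w-\bar w)_+}{s}=\ip{w\vee\bar w}{s}-\ip{\bar w}{s}\le\varepsilon\ip{\bar w}{s},\qquad w\in W.
\end{equation}

Let $1\le p<\infty$ have conjugate exponent $p'$. The $\ell^{2p}$-sum of weighted spaces $X_1,\dots,X_M$ is again weighted. Its weights are $(\alpha_cw_c)_{c\le M}$, where $w_c\in W_c$, $\alpha\ge0$ and $\|\alpha\|_{p'}\le1$. The set of these $\alpha$ is $(2^{1/p'}-1)$-directed. Hence, if each summand is $\varepsilon$-directed, the sum is $(2^{1/p'}(1+\varepsilon)-1)$-directed.

\begin{lemma}\label{lem:gap}
For $d\ge1$ and $\eta>0$ there is a number $D(d,\eta)$ with the following property. Let $\Sigma$ be a non-negative quadratic form on $H$ with $\tr\Sigma\le1$. Then every subspace of dimension at most $d$ is contained in a subspace $V$ such that $\dim V\le D(d,\eta)$ and
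\[
(\dim V)\,\Sigma(f)\le\eta|f|^2,\qquad f\perp V.
\]
\end{lemma}

\begin{proof}
Let $s_1\ge s_2\ge\dots$ be the eigenvalues of $\Sigma$, completed by zeros. Since $\sum_ns_n\le1$ and the harmonic series diverges, there is $n\ge d$, bounded in terms of $d$ and $\eta$, with $2ns_{n+1}\le\eta$. Add the first $n$ eigenvectors to the given subspace.
\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}\label{lem:sum}
For $M\ge2$, $\delta\in(0,1)$ and $d\ge0$ there is $\varepsilon(M,\delta,d)>0$ with the following property. Let $\kappa\in[1,2]$, and let $p\ge1$ satisfy $M^{1/p'}\le2$ and $2^{1/p'}\le1+\delta$. Suppose that each of $X_1,\dots,X_M$ is $\kappa$-balanced, and that $X_c$ is $\varepsilon(M,\delta,d_{c-1})$-directed, where $d_{c-1}=\sum_{k<c}\dim X_k$. Then the $\ell^{2p}$-sum $X$ of these spaces is $(1+10\delta)\kappa$-balanced.
\end{lemma}

\begin{proof}
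Let $\eta\in(0,1)$ be a parameter, to be fixed at the end in terms of $M$ and $\delta$. The symbol $O(1)$ denotes a quantity bounded in terms of $M$. The symbol $o(1)$ denotes a quantity bounded by a function of $(M,\eta)$ that tends to zero with $\eta$.

Let $u=(u_c):H\to X$ and $B$ be given, normalized so that $2\sigma(u)+\tr B=1$. Choose $\bar w_c\in W_c$ with $\ip{\bar w_c}{S(u_c)}=\sigma(u_c)$, and put
\[
B_0:=B,\qquad B_c(f):=\ip{\bar w_c}{(u_cf)^2}\quad(1\le c\le M),\qquad\Sigma:=\sum_{c=0}^MB_c.
\]
We have $\sigma(u)=\|(\sigma(u_c))_c\|_p\ge\frac12\sum_c\sigma(u_c)$, so $\tr\Sigma\le1$.

\emph{Step 1: Splitting $H$.} Let $V_0=\{0\}$ and $V_M=H$. For $1\le c<M$, obtain $V_c$ by applying Lemma \ref{lem:gap} to $V_{c-1}+(\ker u_c)^\perp$. Then $\dim V_{c-1}\le D_{c-1}$, where $D_{c-1}$ depends only on $M$, $\eta$ and $d_{c-1}$. We define $\varepsilon(M,\delta,d_{c-1}):=\eta/(1+D_{c-1})$ and denote this number by $\varepsilon_c$. Let $H_k=V_k\ominus V_{k-1}$. Note that $u_c$ vanishes on $H_k$ for $k>c$.

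For $0\le c\le M$, write $B_c(f)=|b_cf|^2$ with an operator $b_c$ on $H$. Let $\Pi_{c,k}$ be the orthogonal projection onto $b_c(V_{k-1})$. Define a quadratic form on $H_k$ by $R_k(f):=\sum_{c=0}^M|\Pi_{c,k}b_cf|^2$. Since $\Pi_{c,k}$ has rank at most $\dim V_{k-1}$, Lemma \ref{lem:gap} gives $\tr R_k\le(M+1)\eta$.

If $z=\sum_kz_k$ with $z_k\in H_k$, then the vectors $(I-\Pi_{c,k})b_cz_k$, $1\le k\le M$, are mutually orthogonal. Therefore
\begin{equation}\label{eq:decouple}
B_c(z)^{1/2}\le\Big(\sum_kB_c(z_k)\Big)^{1/2}+\sum_kR_k(z_k)^{1/2}.
\end{equation}

\emph{Step 2: Choosing the basis.} On $H_k$ consider the form $C_k:=B+\sum_{c>k}B_c+\eta^{-1/2}R_k$, and set
\[
s_k:=\sigma(u_k|_{H_k}),\qquad t_k:=\tr C_k,\qquad m_k:=2s_k+t_k.
\]
Choose $\beta^0\ge0$ with $\|\beta^0\|_{p'}\le1$ and $\ip{\beta^0}{m}=\|m\|_p$, and let $\beta_k:=\max\{\beta_k^0,1/2\}$. The constant vector $1/2$ lies in the unit ball of $\ell^{p'}$, so $\|\beta\|_{p'}\le1+\delta$.

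Apply the assumption that $X_k$ is $\kappa$-balanced to $\sqrt{\beta_k}\,u_k|_{H_k}$ and $C_k$. This gives an orthonormal basis of $H_k$ whose sign vectors $z_k$ satisfy
\begin{equation}\label{eq:block}
\beta_ky_k+C_k(z_k)\le\kappa(2\beta_ks_k+t_k),\qquad y_k:=\|u_kz_k\|^2.
\end{equation}
The union of these bases is the required basis of $H$. To prove this, fix one of its sign vectors $z=\sum_kz_k$.

Let $l_c:=\ip{\bar w_c}{S(u_c|_{V_{c-1}})}$. Since $X_c$ is $\eta$-directed, $s_c+l_c\le(1+\eta)\sigma(u_c)$. Moreover, $\sum_kt_k\le\tr B+\sum_cl_c+o(1)$. Using $2\beta_c\ge1$, we obtain
\begin{equation}\label{eq:budget}
\sum_k(2\beta_ks_k+t_k)\le2(1+\eta)\sum_c\beta_c\sigma(u_c)+\tr B+o(1)\le1+\delta+o(1).
\end{equation}
In particular, $\sum_km_k\le4+o(1)$. From \eqref{eq:block} we also get
\[
y_k\le2\kappa m_k,\qquad C_k(z_k)=O(1),\qquad R_k(z_k)=o(1).
\]
Since $B_k(z_k)\le y_k$, all the numbers $B_c(z_k)$ are $O(1)$. Thus \eqref{eq:decouple} yields
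\begin{equation}\label{eq:additive}
B_c(z)\le\sum_kB_c(z_k)+o(1),\qquad0\le c\le M.
\end{equation}

\emph{Step 3: Estimating one component.} Fix $c\ge1$ and $w\in W_c$, and let $Q(f):=\ip{(w-\bar w_c)_+}{(u_cf)^2}$. By \eqref{eq:directed}, $\tr Q\le\varepsilon_c$. The vector $z'=\sum_{k<c}z_k$ satisfies $|z'|^2\le D_{c-1}$, so $Q(z')\le\eta$. Since $u_cz=u_c(z'+z_c)$ and $Q(z_c)\le y_c=O(1)$, we get $Q(z)\le Q(z_c)+o(1)$.

Next, $\ip{w}{(u_cz)^2}\le B_c(z)+Q(z)$, while
\[
B_c(z_c)+Q(z_c)=\ip{w\vee\bar w_c}{(u_cz_c)^2}\le(1+\eta)y_c.
\]
Using \eqref{eq:additive} and maximizing over $w$, we find that
\[
\|u_cz\|^2\le y_c+\sum_{k<c}B_c(z_k)+o(1).
\]

\emph{Step 4: Summation.} The last inequality, together with \eqref{eq:additive} for $c=0$, gives
\[
\|uz\|^2+B(z)\le\|y\|_p+\sum_kC_k(z_k)+o(1).
\]
Choose $\alpha\ge0$ with $\|\alpha\|_{p'}\le1$ and $\ip{\alpha}{y}=\|y\|_p$. We have $y\le2\kappa m$, and \eqref{eq:directed} applies to the positive part of the unit ball of $\ell^{p'}$. Hence
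\[
\|y\|_p\le\ip{\beta}{y}+2\kappa\ip{(\alpha-\beta^0)_+}{m}\le\ip{\beta}{y}+8\kappa\delta+o(1).
\]
By \eqref{eq:block} and \eqref{eq:budget}, it follows that $\|uz\|^2+B(z)\le\kappa(1+9\delta)+o(1)$. Now fix $\eta$ so small that the last term is at most $\delta$.
\end{proof}

\begin{theorem}\label{thm:example}
There is a Banach space with a $1$-unconditional basis that has property {\rm(U)} and does not have cotype $2$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We claim that for all $N\ge0$, $\varepsilon>0$ and $\kappa\in(1,2]$, there is an $\varepsilon$-directed, $\kappa$-balanced weighted space whose coordinate vectors have norm one and which contains a vector $x$ with
\begin{equation}\label{eq:flat}
|x|=1,\qquad\|x\|^2\le2^{-N}.
\end{equation}
For $N=0$ take $\R$. Assume that the claim holds for $N$. Choose $\delta\in(0,1)$ with $1+10\delta\le\sqrt\kappa$ and $(1+\delta)^2\le1+\varepsilon$. Then choose $M\ge4$ so large that $p':=\log_2M$ satisfies $2^{1/p'}\le1+\delta$. Note that $M^{1/p'}=2$.

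Successively choose $\sqrt\kappa$-balanced spaces $X_1,\dots,X_M$, containing vectors $x_c$ as in \eqref{eq:flat}, such that $X_c$ is $\min\{\delta,\varepsilon(M,\delta,d_{c-1})\}$-directed. Their $\ell^{2p}$-sum is $\varepsilon$-directed, and it is $\kappa$-balanced by Lemma \ref{lem:sum}. The vector $x=M^{-1/2}(x_c)_c$ satisfies $|x|=1$ and $\|x\|^2\le M^{-1/p'}2^{-N}=2^{-N-1}$. This proves the claim.

\emph{Step 2.} Fix numbers $\delta_N>0$ with $\prod_{N\ge1}(1+10\delta_N)\le4/3$. By Step 1, choose successively $\frac32$-balanced spaces $X_N$ that satisfy \eqref{eq:flat} and are $\varepsilon_N$-directed, where
\[
\varepsilon_N\le\varepsilon(2,\delta_N,0),\qquad\varepsilon_N\le\varepsilon(2,\delta_m,\dim X_m)\quad\text{for all }m<N.
\]
Let $X$ be the $\ell^2$-sum of all $X_N$. If $x=\sum_ix_ie_i\in X_N$ is the vector from \eqref{eq:flat}, then $\sum_i\|x_ie_i\|^2=1$, whereas $\|\sum_i\pm x_ie_i\|^2\le2^{-N}$ for all signs. So $X$ does not have cotype $2$.

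Fix $n$. For $m<n$, the space $X_{m+1}\oplus_2\dots\oplus_2X_n$ is $\max_{m<N\le n}\varepsilon_N$-directed. Apply Lemma \ref{lem:sum}, with $M=2$, $p=1$ and $\delta=\delta_m$, to $X_m$ and this space, for $m=n-1,\dots,1$. It follows that $X_1\oplus_2\dots\oplus_2X_n$ is $2$-balanced.

Now let $u:H\to X$, and let $u^{(n)}$ consist of its first $n$ components. Taking $B=0$, we obtain an orthonormal basis whose sign vectors satisfy $\|u^{(n)}z\|\le2\ell(u)$. Hence $\omega(u)\le2\ell(u)+\sqrt{\dim H}\,\|u-u^{(n)}\|$. Letting $n\to\infty$ gives $\omega(u)\le2\ell(u)$, and Theorem \ref{thm:char} applies.
\end{proof}

\begin{remark}
All the sums in this construction have exponents in $[2,4]$. The space is therefore a $2$-convex and $4$-concave lattice, and so it has type $2$ \cite[Section 1.f]{LT79}.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Unions of $\ell^1$-bounded sets}

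Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, real or complex. A sequence $\mathcal F=(f_k)$ is a frame if $A|h|^2\le\sum_k|\ip{h}{f_k}|^2\le B|h|^2$ for some $A,B>0$ and all $h\in\mathcal H$. Put $\|h\|_{\mathcal F}:=\sum_k|\ip{h}{f_k}|$ and $\mathcal H_{\mathcal F}:=\{h:\|h\|_{\mathcal F}<\infty\}$. A set is \emph{$\ell^1$-frame-bounded} if $\|\cdot\|_{\mathcal F}$ is bounded on it for some frame $\mathcal F$. It is \emph{$\ell^1$-bounded} if $\mathcal F$ can be taken to be a Riesz basis.

Heil and Yu \cite{HY23} conjectured that neither the $\ell^1$-bounded sets nor the spaces $\mathcal H_{\mathcal F}$ of Riesz bases are closed under finite unions. They also conjectured that every bounded, uniformly separated set is $\ell^1$-bounded. The following result proves the first two conjectures and disproves the third. Only one scale of the argument in Section \ref{sec:finite} is needed, and Kashin's theorem supplies it directly.

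\begin{proposition}\label{prop:union}
There are orthonormal bases $\mathcal E$ and $\mathcal R$ of $\mathcal H$ whose union is uniformly separated and is not $\ell^1$-frame-bounded. Moreover, no frame $\mathcal F$ satisfies $\mathcal H_{\mathcal E}\cup\mathcal H_{\mathcal R}\subseteq\mathcal H_{\mathcal F}$.
\end{proposition}

\begin{proof}
By Kashin's theorem (\cite{Kas77}; see \cite[Lecture 4]{Bal97}), there are $c>0$ and real orthogonal $n\times n$ matrices $U_n$ such that
\begin{equation}\label{eq:kashin}
\|h\|_1+\|U_n^*h\|_1\ge c\sqrt n\,|h|,\qquad h\in\R^n.
\end{equation}
After decreasing $c$, the same holds on $\mathbb C^n$. Write $\mathcal H$ as the orthogonal sum of one block of dimension $n$ for each $n\ge16/c^2$. Let $\mathcal E$ consist of the coordinate vectors $e_i$ of the blocks, and let $\mathcal R$ consist of the vectors $U_ne_i$.

Taking $h=e_i$ in \eqref{eq:kashin} gives $c\sqrt n\le2+\sqrt n\,(1-\ip{e_i}{U_ne_k}^2)^{1/2}$ for every $k$. Thus $|e_i-U_ne_k|\ge c/2$, and the union is uniformly separated.

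Suppose that $\|\cdot\|_{\mathcal F}\le K$ on $\mathcal E\cup\mathcal R$ for some frame $\mathcal F$. Let $h_k$ be the component of $f_k$ in the block of dimension $n$. Then $|h_k|\le\sqrt B$ and $\sum_k|h_k|^2\ge An$, so
\[
2nK\ge\sum_k(\|h_k\|_1+\|U_n^*h_k\|_1)\ge c\sqrt n\sum_k|h_k|\ge cAB^{-1/2}n^{3/2}.
\]
This is impossible for large $n$. Finally, if $\mathcal H_{\mathcal E}\subseteq\mathcal H_{\mathcal F}$, the closed graph theorem shows that $\|\cdot\|_{\mathcal F}$ is bounded on $\mathcal E$. The same applies to $\mathcal R$, and the last claim follows.
\end{proof}

\subsection{Expansions of H\"older continuous Gaussian fields}

Let $D=[0,1]^d$. Expansions below are understood in the space $C(D)$.

\begin{proposition}\label{prop:holder}
If $\alpha>d/2$, every centered Gaussian field with paths in $C^\alpha(D)$ has an expansion $(\psi_k)$ with $\sup_{x\in D}\sum_k|\psi_k(x)|<\infty$. If $0<\alpha<d/2$, there is a centered Gaussian field with paths in $C^\alpha(D)$ for which this supremum is infinite for every expansion.
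\end{proposition}

\begin{proof}
If $d/2<s<\alpha$, then $C^\alpha(D)\subset H^s(D)\subset C(D)$. The first claim follows from Corollary \ref{cor:between} applied to the Hilbert space $H^s(D)$.

Let $\alpha<d/2$, and choose disjoint closed cubes $Q_m\subset D$, $m\ge1$. Divide $Q_m$ into $n=N^d$ equal cubes. In the interior of each, place a rescaled copy $\chi_i$ of a fixed smooth bump with value one at the center. Define $u:\R^n\to C(D)$ by $ue_i=\chi_i$.

The set $T_u$ contains every $e_i$, so $\varphi(u)\gtrsim\sqrt n$. Theorem \ref{thm:twosided} provides a subspace $E_m$ with $\omega(u|_{E_m})\gtrsim N^{d/2}$. On the other hand,
\[
\E\|uG_{E_m}\|_{C^\alpha}\le C_mN^\alpha\sqrt{\log(N+1)},
\]
where $C_m$ does not depend on $N$. For large $N$, a suitable multiple $v_m$ of $u|_{E_m}$ therefore satisfies $\omega(v_m)\ge m$ and $\E\|v_mG_{E_m}\|_{C^\alpha}\le2^{-m}$.

The field $\xi=\sum_mv_mG_{E_m}$, with independent summands, has paths in $C^\alpha(D)$. Let $\pi$ be multiplication by a continuous function with values in $[0,1]$ that is supported in $Q_m$ and equals one on the supports of the bumps in $Q_m$. Lemma \ref{lem:frame} shows that every expansion of $\xi$ satisfies $\sup_x\sum_k|\psi_k(x)|\ge m$, for every $m$.
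\end{proof}

\begin{remark}
The endpoint $\alpha=d/2$ is not decided here. For $d\ge3$, the proposition shows that even Lipschitz paths do not guarantee the localization assumed in \cite{BCM18}.
\end{remark}

\end{document}
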